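# Cheapest runs use one stack: a short proof of the dichotomy for communicating pushdown systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heußner, Leroux, Muscholl and Sutre proved that eager reachability for communicating pushdown processes is decidable exactly on the non-converging topologies, where it is EXPTIME-complete. We give a short proof. On a non-converging topology, a run that minimizes the total time its symbols spend on the stacks always pops the youngest symbol in the whole system. All the stacks can therefore be merged into one. The argument is a single exchange along a connected component.

## 1. The theorem and its history

### The model

We use the model of [9]. A *typed topology* consists of a finite set $P$ of processes and a finite set $C$ of unbounded, reliable FIFO channels. Each channel has a source and a different destination. Each of these two processes is declared *restricted* or *unrestricted* on the channel.

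The topology is *converging* if, ignoring the directions of the channels, it contains a path
$$p_0,\ c_1,\ p_1,\ \dots,\ c_k,\ p_k\qquad(k\ge 1)$$
through distinct processes such that $p_0$ is unrestricted on $c_1$ and $p_k$ is unrestricted on $c_k$.

A *system* over the topology gives each process a finite set of control states, an initial state, a stack, and finitely many transitions. A transition updates the control state and performs one action:

- a push or a pop of a specified stack symbol;
- a send $c!m$ on an outgoing channel, or a receive $c?m$ on an incoming channel;
- an internal action.

A transition other than a push or pop may be *guarded*, meaning that it can be taken only when the stack of its process is empty. If $p$ is restricted on $c$, all transitions of $p$ that use $c$ must be guarded.

A *configuration* consists of all control states, stack contents and channel contents. Runs interleave the transitions of the processes, starting from the initial states with empty stacks and channels. A run is *eager* if every receive comes immediately after the send of the message it receives. Some messages may never be received.

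The *eager reachability problem* asks whether some eager run of a given system reaches a given tuple of control states. The final stack and channel contents are arbitrary.

**Theorem** ([9, Theorem 2.2]).

**(a)** *On every converging typed topology, eager reachability is undecidable.*

**(b)** *On non-converging typed topologies, it is decidable in time $(2^{|C|}n^{|P|})^{O(1)}$, where $n\ge2$ is the input size. In particular, it is in EXPTIME.*

**(c)** *On non-converging typed topologies, it is EXPTIME-hard.*

As in [9], the topology is part of the input in (c). For a fixed topology, the bound in (b) is polynomial.

### Previous work

La Torre, Madhusudan and Parlato [10] studied processes that receive only with an empty stack, and gave a doubly exponential algorithm for directed forests. The theorem above is due to Heußner, Leroux, Muscholl and Sutre [9]. Their separate results on mutex systems and bounded-phase runs are not our subject.

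The substance of the theorem is (b), and the simplest earlier proof we know is the original one. It has three stages.

1. Reduce to runs that end with empty stacks.
2. Show by induction that such runs can be reordered to satisfy a two-clause "well-bracketing" condition. The induction step schedules one process as early as possible and cuts the run into three families of segments subject to five conditions. It then orders the processes in a segment by their last actions, and builds paths in the topology by a send/receive case analysis.
3. Simulate the reordered runs by a pushdown system that switches between active processes.

There are also general frameworks that derive decidability from bounded tree-width or split-width of runs [11, 8, 1]. To obtain (b) from them, one must first prove a width bound for eager runs and then apply tree-automata machinery.

### What is new

The contribution is Lemma 1 and its proof, which replace stages 1 and 2. The key observation is this:

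> During a stretch of a run in which two processes both have non-empty stacks, the channels on which messages are handed over do not connect these two processes.

Such a stretch splits into two independent parts. Swapping them shows that every cheapest run is already in single-stack order. This needs no induction, no scheduling policy and no analysis of causal chains. It applies to every eager-reachable configuration, so the stacks need not be emptied. The simulation also needs neither an active process nor the second well-bracketing clause.

We retain from [9] the plan of reordering a run so that one stack can simulate it, and the idea of recording which stacks and channels are empty. A similar plan is used for programs with locks in [4]. The reductions for (a) and (c) are those of [9], merged into one lemma. We also prove the folklore hardness result that [9] quotes.

We use three classical facts without proof:

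- Control-state reachability for a single pushdown system is decidable in polynomial time [5].
- It is undecidable whether two given context-free languages intersect [3].
- Every language in EXPTIME is accepted by a one-tape alternating Turing machine in polynomial space [6].

## 2. The upper bound

### Steps

A *rendezvous* on $c$ is a send $c!m$ performed when $c$ is empty, followed at once by a receive $c?m$. A *step* is either a rendezvous or a single transition other than a receive. Since channels are FIFO, a message can be received immediately after it is sent only if the channel was empty. Hence the eager runs are exactly the runs made of steps.

The *participants* of a step are the one or two processes that move in it. A step inspects and changes only the control states, stacks and outgoing channels of its participants. This gives the following rule.

**Swapping rule.** Two adjacent steps with no common participant can be swapped. The result is an eager run with the same final configuration. Each process performs the same sequence of transitions as before, so each pop still matches the same push.

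### Cheapest runs are nested

Each push creates an *item*, that is, an occurrence of a stack symbol. The item is *alive* until it is popped. Call an eager run *nested* if every pop removes the youngest living item in the whole system.

Consider a run of $N$ steps. An item pushed at step $i$ has *lifetime* $j-i$ if it is popped at step $j$, and $N+1-i$ if it is never popped. The *cost* of the run is the sum of all lifetimes.

**Lemma 1.** *Let the topology be non-converging. Among the eager runs that end in a given configuration, every run of least cost is nested.*

*Proof.* Take an eager run that is not nested. We construct a cheaper one with the same final configuration.

Let $b$ be the first offending pop. In it, a process $p$ removes an item $x$, while the youngest living item is $y\ne x$. Let $a$ be the push of $y$, performed by process $q$. Since $x$ is the youngest item on the stack of $p$, we have $q\ne p$. Write the run as
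$$\alpha\;\;a\;\sigma\;b\;\;\beta .$$
Both $x$ and $y$ are alive throughout $\sigma$.

Let $H$ be the undirected multigraph on $P$ whose edges are the channels that carry a rendezvous in $\sigma$. The stacks of $p$ and $q$ are non-empty throughout $\sigma$, so each of them is unrestricted on all its incident edges in $H$. A simple path from $p$ to $q$ in $H$ would therefore make the topology converging. Hence the connected component $K$ of $p$ in $H$ does not contain $q$.

Each step of $\sigma$ has either all of its participants in $K$ or none. Split $\sigma$ accordingly into two subsequences $\sigma_{\rm in}$ and $\sigma_{\rm out}$. The step $b$ is inside $K$ and the step $a$ is outside. By the swapping rule,
$$\alpha\;\;\sigma_{\rm in}\;b\;a\;\sigma_{\rm out}\;\;\beta$$
is an eager run with the same final configuration.

This run is cheaper. The lifetimes of $x$ and $y$ decrease, because $b$ has moved earlier and $a$ has moved later. The only other items that can be affected are those pushed or popped in $\sigma$, and these are both pushed and popped there:

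- An item pushed in $\sigma$ is popped in $\sigma$, because $y$ is the youngest living item at the end of $\sigma$.
- An item popped in $\sigma$ is younger than $y$, because $b$ is the first offending pop. So it was pushed in $\sigma$.

The push and pop of such an item belong to one process, so both lie in $\sigma_{\rm in}$ or both lie in $\sigma_{\rm out}$. Passing to a subsequence cannot increase the distance between them. ∎

### Proof of (b)

Costs are non-negative integers, so by Lemma 1 every eager-reachable configuration is reached by a nested run. We simulate nested runs by a pushdown system $S$ that keeps all living items on one stack, in order of age.

A control state of $S$ is a triple $(z,G,B)$. Here $z$ is the tuple of control states of the processes, $G$ is the set of non-empty channels, and $B$ is the set of processes with a non-empty stack. Initially $z$ is the tuple of initial states, and $G$, $B$ and the stack are empty.

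From $(z,G,B)$, the system $S$ chooses a step whose transitions start in the states given by $z$. It updates $z$ accordingly and acts as follows.

- **Push of $\gamma$ by $p$.** Push $(p,\gamma,B)$, then add $p$ to $B$.
- **Pop of $\gamma$ by $p$.** Pop a symbol of the form $(p,\gamma,B')$, then set $B:=B'$.
- **Any other step.** Require that none of its guarded transitions belongs to a process in $B$. For a rendezvous on $c$, also require $c\notin G$. For a lone send on $c$, add $c$ to $G$.

A pop returns the stack of $S$ to what it was before the matching push, so the restored value of $B$ is correct. Steps depend on channels only through their emptiness, so $G$ is all that must be stored about them. Thus the runs of $S$ correspond, step for step, to the nested eager runs. Consequently, $z$ is eager-reachable if and only if $S$ reaches a control state of the form $(z,G,B)$.

The system $S$ has at most $2^{|P|+|C|}n^{|P|}$ control states and $n2^{|P|}$ stack symbols. It can be constructed, and its reachable control states computed [5], in time polynomial in these numbers. This proves (b). ∎

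## 3. The lower bounds

Both lower bounds follow from one construction, in which connected processes agree on a word.

**Lemma 2.** *Let $c_1,\dots,c_k$ be distinct channels that, ignoring directions, form a connected graph on a set $Q$ of processes. For each $q\in Q$, let $A_q$ be a pushdown automaton over a common alphabet $\Sigma$. Suppose that $A_q$ is a finite automaton whenever $q$ is restricted on some $c_i$. Then one can construct in polynomial time an instance of eager reachability on this topology that is positive if and only if $\bigcap_{q\in Q}L(A_q)\neq\emptyset$.*

*Proof.* Let $\#$ be a new letter. Modify each $A_q$ to accept $L(A_q)\#$ by reaching a single final state. We use the usual normal form: reading transitions do not touch the stack, and every other transition is a single push, pop or internal action. Finite automata remain stack-free.

Process $q$ runs this automaton. In place of reading a letter $m$, it goes through its incident channels $c_i$ in increasing order of $i$, performing $c_i!m$ or $c_i?m$ as the direction of $c_i$ dictates. Any guards required by the topology are harmless, since they occur only in processes that never push. Processes outside $Q$ have one state and no transitions. The target is that every process in $Q$ is in its final state.

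Suppose the target is reached. Then each $q$ has accepted a word $w_q\#$ with $w_q\in L(A_q)$, and has sent or received exactly this word on each incident $c_i$. The word received from a channel is a prefix of the word sent. Both words contain $\#$ only at the end, so they are equal. By connectivity, all the $w_q$ are equal.

Conversely, let $w$ lie in every $L(A_q)$, and fix accepting computations on $w\#$. For each letter $m$ of $w\#$ in turn, advance every process of $Q$ to the point where it reads that letter. Then perform rendezvous with message $m$ on $c_1,\dots,c_k$, in this order. Finally, let all processes finish their computations. This is an eager run to the target. ∎

### Proof of (a)

Apply Lemma 2 to a path witnessing convergence. Give its two endpoints arbitrary pushdown automata, and give its inner processes a finite automaton for $\Sigma^*$. This reduces the intersection problem for two context-free languages to eager reachability on the given topology. ∎

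### Proof of (c)

Consider a star with $k$ leaves, in which the centre is unrestricted on every channel and the leaves are restricted. It is non-converging, since only one process is unrestricted on any channel. By Lemma 2, it suffices to prove the following known fact. It can be derived from Cook's theorem on auxiliary pushdown automata [7], as explained in [2, §2.2]. We give a direct proof by the standard depth-first evaluation of an alternating machine.

**Lemma 3.** *Given a context-free grammar and a list of finite automata, it is EXPTIME-hard to decide whether their languages have a common word.*

*Proof.* Take an alternating Turing machine that works in polynomial space. On a given input, it is confined to cells $1,\dots,k$ and starts in state $s_0$ on cell $1$ with tape $t_0$. Its *accepting* configurations form the least set that contains every existential configuration with an accepting successor, and every universal configuration all of whose successors are accepting. Halting states count as universal if they accept and existential if they reject.

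Our letters are commands $[i,a,b]$, meaning "check that cell $i$ holds $a$, and overwrite it with $b$". A word is *executable* on a tape if, when its commands are carried out in order, all checks succeed. Executability on $t_0$ is tested by $k$ finite automata. The $i$-th keeps the content of cell $i$ in its state and ignores commands for other cells.

The grammar has a nonterminal $X_{s,i}$ for each state $s$ and cell $i$, with start symbol $X_{s_0,1}$. Fix $s$, $i$ and a tape symbol $a$. Suppose that the machine, in state $s$ and reading $a$ on cell $i$, has $r\ge0$ possible moves within cells $1,\dots,k$. If move $j$ writes $b_j$, enters state $s_j$ and goes to cell $i_j$, put
$$W_j=[i,a,b_j]\;X_{s_j,i_j}\;[i,b_j,a].$$
Add the productions
$$
\begin{aligned}
X_{s,i}&\to W_j\quad(1\le j\le r) &&\text{if $s$ is existential,}\\
X_{s,i}&\to [i,a,a]\,W_1\cdots W_r &&\text{if $s$ is universal.}
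\end{aligned}
$$

By induction on derivations, an executable word derived from a nonterminal leaves the tape as it found it. So each $W_j$ makes move $j$, calls the nonterminal of the successor configuration on the successor tape, and then successfully undoes the move. An existential production does this for one successor, and a universal production does it for all successors.

It follows that $X_{s,i}$ derives a word executable on $t$ if and only if the configuration $(s,i,t)$ is accepting. The forward direction is an induction on the derivation, and the converse is an induction on the definition of acceptance. Hence the machine accepts its input if and only if the grammar and the $k$ automata have a common word. The construction takes polynomial time. ∎

A grammar converts to a pushdown automaton in polynomial time. Placing this automaton at the centre of the star and the finite automata at the leaves proves (c), and completes the proof of the theorem. ∎
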